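\documentclass[a4paper,10pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,lmodern}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bb}{\mathbf}
\newcommand{\cl}{\mathcal}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\Rad}{\mathsf{R}}
\newcommand{\QL}{\bar{\mathbf{Q}}_\ell}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Lusztig Varieties and Brauer Trees}
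\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Weyl group.
The intersection cohomology of a regular semisimple Lusztig variety is a graded representation of $W$, so it can be expanded in total Springer representations.
Extending a conjecture of Haiman, Trinh has predicted that certain coefficients in this expansion are nonnegative and unimodal.
We prove nonnegativity for the coefficients indexed by characters of degree one, in every type.
This settles the positivity part of Trinh's conjecture in types $E_6$, $E_7$, $E_8$.
The main step turns a modular representation of a finite group of Lie type into a perverse sheaf, whose composition multiplicities are graded by a high root of Frobenius.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $G$ be a complex semisimple group of adjoint type, with flag variety $\cl{B}$ and Weyl group $W$.
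Write $\pos(y, y') \in W$ for the relative position of two flags.
For any $z \in W$ and regular semisimple $g \in G$, the closed \emph{Lusztig variety} is
\[
\cl{Y}_{z, g} = \{y \in \cl{B} \mid \pos(y, gy) \leq z\}.
\]
Its intersection cohomology vanishes in odd degrees, and monodromy in $g$ gives it an action of $W$ \cite{an}.
Let
\[
\tau_z = \sum_i \sq^i \, \IH^{2i}(\cl{Y}_{z, g})
\]
be the resulting graded character, where $\sq$ is a formal variable.

The Springer correspondence assigns to each $\psi \in \Irr(W)$ a unipotent element $u \in G$, up to conjugacy, and a character $\kappa$ of the component group of its centralizer.
We normalize it so that the trivial character goes to the regular class.
Let $\spr_\psi$ be the ungraded character of $W$ on the multiplicity space of $\kappa$ in the total cohomology of the Springer fiber $\cl{B}_u$.
These characters form a basis of the character ring, so there are unique polynomials $\alpha_\psi^z \in \bb{Z}[\sq]$ such that
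\[
\tau_z = \sum_{\psi \in \Irr(W)} \alpha_\psi^z \spr_\psi.
\]
When $W = S_n$, the $\spr_\psi$ are the Young permutation characters, and the $\alpha_\psi^z$ are the values of the monomial traces on the Kazhdan--Lusztig basis.
In that case, the statement below is a 1993 conjecture of Haiman \cite[Conj.\ 2.1]{haiman}.
The general case is part of \cite[Conj.\ B]{trinh}.

\begin{conj}[Trinh]\label{conj:main}
Suppose that $\psi$ is inflated from a quotient of $W$ that is a product of symmetric groups, and that does not involve the surjection $W(G_2) \to S_3$.
Then for all $z \in W$, the nonzero coefficients of $\alpha_\psi^z$ are positive and unimodal.
\end{conj}

\subsection{}

In type $A$, Conjecture \ref{conj:main} contains the Stanley--Stembridge conjecture, proved by Hikita \cite{hikita}.
McNulty has proved it for hook shapes and all $z$ \cite{mcnulty}.
In other types, Trinh verified it by computer in rank at most $5$, and in rank $6$ for rationally smooth $z$.
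He observed that it is easy for the sign character, and pointed out that he knew no proof for the trivial character.
Our main result is:

\begin{thm}\label{thm:main}
Let $\psi$ be a character of $W$ of degree one, such as the trivial character.
Then for all $z \in W$, the coefficients of $\alpha_\psi^z$ are nonnegative.
\end{thm}

\begin{cor}\label{cor:e}
The positivity in Conjecture \ref{conj:main} holds in types $E_6$, $E_7$, $E_8$.
\end{cor}

With Trinh's calculations for $G_2$ and $F_4$, this gives the positivity in every exceptional type.
We do not prove unimodality, and we do not treat the characters of higher degree in the classical types.
For the trivial character, and hence for Corollary \ref{cor:e}, the argument uses no case analysis beyond the results that we cite.
For the remaining characters of degree one, we quote Trinh's calculations in rank at most $5$.

\subsection{}\label{subsec:method}

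The proof passes through modular representations of finite groups.
Suppose that $W$ is irreducible, with Coxeter number $h$, and fix a prime $p > \max(h, 5)$.
For $m \geq 1$, set $q = p^m$ and
\[
\Gamma = G(\bb{F}_q), \qquad \tilde{\Gamma} = \Gamma \rtimes \Gal(\bb{F}_q/\bb{F}_p),
\]
using the split form of $G$.
Let $\rho_\chi$, for $\chi \in \Irr(W)$, be the irreducible constituents of the $\Gamma$-module $\QL[\cl{B}(\bb{F}_q)]$.
The Galois action on $\cl{B}(\bb{F}_q)$ preserves relative position, so it commutes with every $\Gamma$-endomorphism of this module.
Thus each $\rho_\chi$ has a canonical extension $\tilde{\rho}_\chi$ to $\tilde{\Gamma}$.
Let $\varepsilon$ be the sign character of $W$.

\begin{thm}\label{thm:criterion}
For all primes $\ell$ outside a finite set that depends on $G$ and $p$, but not on $m$, the following holds.
Let $n_\chi$ be integers such that the reduction of $\sum_\chi n_\chi \tilde{\rho}_\chi$ modulo $\ell$ is the class of an actual representation of $\tilde{\Gamma}$.
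Then for all $z \in W$, the polynomial $\sum_\chi n_\chi \langle \tau_z, \varepsilon\chi \rangle$ has nonnegative coefficients.
\end{thm}

For the trivial character, we will take $q$ of order $h$ modulo $\ell$, and read the integers $n_\chi$ from the Brauer tree of the principal block.

The closest earlier work is a conjecture of Dudas--Malle \cite{dm}, proved by Eteve for large $\ell$ \cite{eteve}.
It states that the intersection cohomology of a closed Deligne--Lusztig variety gives, after Alvis--Curtis duality, the unipotent part of a projective character.
That result concerns the analogue of Theorem \ref{thm:criterion} with $\sq = 1$.
Sections \ref{sec:radon}--\ref{sec:lang} are a variant of Eteve's argument, in which a Radon transform replaces tilting sheaves.
For the conjugation action of $G$ in place of the Frobenius-twisted one, similar exactness results appear in \cite{bfo, git}.

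The new point is the grading.
Frobenius over $\bb{F}_q$ specializes $\sq$ to the residue of $q$, so in our application, it can only detect degrees modulo $h$.
We instead work over the prime field, as in Shintani descent.
The order of $q$ modulo $\ell$ then controls the representation theory, while the order of $p$ controls the grading, and the latter can be made as large as we like.

\section{Reductions}\label{sec:reductions}

In this section, we reduce Theorem \ref{thm:main} to an inequality among the multiplicities $\langle \tau_z, \chi \rangle$, and express those multiplicities through the Hecke algebra.

If $G$ is a product, then $\tau_z$, the $\spr_\psi$, and the characters of degree one all factor accordingly.
So from now on, we assume that $W$ is irreducible.
Let $r$ be its rank, $N$ its number of reflections, and $|x|$ the length of $x \in W$.
Let $\Lambda^i$ be the $i$th exterior power of the reflection representation.
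The characters $\Lambda^0, \ldots, \Lambda^r$ are irreducible and distinct, and
\[
\varepsilon\Lambda^i = \Lambda^{r - i}, \qquad \sum_i {(-1)^i} \Lambda^i(w) = \det(1 - w).
\]
Recall that $\psi$ occurs once in $\spr_\psi$, and that it occurs in $\spr_{\psi'}$ for $\psi' \neq \psi$ only if the class of $\psi'$ lies in the boundary of the class of $\psi$ \cite{bm}.

\begin{lem}\label{lem:elliptic}
If $\psi$ has degree one and its unipotent class is distinguished, then
\[
\alpha_\psi^z = \sum_{i = 0}^r {(-1)^i} \langle \tau_z, \psi\Lambda^i \rangle.
\]
\end{lem}

\begin{proof}
Consider the positive semidefinite pairing
\[
\langle f, f' \rangle_{\mathrm{ell}} = \frac{1}{|W|} \sum_{w \in W} f(w)f'(w)\det(1 - w)
\]
on real class functions.
Since the class of $\psi$ is distinguished, Reeder's orthogonality relations \cite[\S{3}]{reeder} say that $\langle \spr_{\psi'}, \spr_\psi \rangle_{\mathrm{ell}}$ equals $1$ for $\psi' = \psi$ and $0$ otherwise.
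Hence
\begin{equation}\label{eq:elliptic}
\alpha_\psi^z = \langle \tau_z, \spr_\psi \rangle_{\mathrm{ell}}.
\end{equation}
By unitriangularity, we also get $\langle \psi, \spr_\psi \rangle_{\mathrm{ell}} = 1$.
Since $\psi^2 = 1$, we have $\langle \psi, \psi \rangle_{\mathrm{ell}} = 1$.
So $\psi - \spr_\psi$ has norm zero, and we can replace $\spr_\psi$ with $\psi$ in \eqref{eq:elliptic}.
\end{proof}

In types $B_r$ and $C_r$, let $\eta$ be the nontrivial character of degree one that is trivial on the parabolic subgroup $S_r$.
It is indexed by the bipartition $(\emptyset, (r))$.

\begin{lem}\label{lem:cases}
To prove Theorem \ref{thm:main}, it is enough to show that $\sum_i {(-1)^i} \langle \tau_z, \psi\Lambda^i \rangle$ has nonnegative coefficients in the following cases:
\begin{enumerate}
\item $\psi$ is trivial.
\item $W$ has type $B_r$ or $C_r$ with $r \geq 6$, and $\psi = \eta$.
\end{enumerate}
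\end{lem}

\begin{proof}
We use the explicit Springer correspondence \cite[\S{13.3}]{carter}.
The regular class is distinguished.
The class of $\eta$ has Jordan type $(2r - 3, 3, 1)$ in type $B_r$ and $(2r - 2, 2)$ in type $C_r$, so it is also distinguished.
Thus Lemma \ref{lem:elliptic} applies in both cases.

The character $\varepsilon$ belongs to the identity class, and $\spr_\varepsilon$ is the regular character.
So $\alpha_\varepsilon^z = \langle \tau_z, \varepsilon \rangle$, which equals $1$ for $z = e$ and $0$ otherwise \cite{trinh}.
Since rank at most $5$ was checked in \emph{ibid.}, only $\psi = \varepsilon\eta$ remains.

In type $C_r$, this character belongs to the minimal class.
In type $B_r$, it belongs to the class $(3, 1^{2r - 2})$, whose boundary consists of the identity and the minimal class.
The total Springer representation of the latter is $\Ind_{\langle s \rangle}^W(1)$ for a transposition $s \in S_r$ \cite{al}, which does not contain $\varepsilon\eta$.
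So in both types,
\[
\alpha_{\varepsilon\eta}^z = \langle \tau_z, \varepsilon\eta \rangle - \langle \tau_z, \varepsilon \rangle.
\]
For $z \neq e$, the second term vanishes.
For $z = e$, the difference vanishes, because $\tau_e$ is the regular character.
\end{proof}

\begin{lem}
Theorem \ref{thm:main} implies Corollary \ref{cor:e}.
\end{lem}

\begin{proof}
In types $E_6$, $E_7$, $E_8$, the kernel of $\varepsilon$ is quasisimple, with simple quotient $\mathrm{PSU}_4(2)$, $\mathrm{Sp}_6(2)$, $\Omega_8^+(2)$, respectively.
None of these is an alternating group.
So any surjection from $W$ onto a product of symmetric groups factors through $\varepsilon$.
\end{proof}

Let $H_W$ be the Hecke algebra of $W$ over $\bb{Z}[\sq^{\pm 1/2}]$, with standard basis $\{T_x\}$ and quadratic relation $(T_s - \sq)(T_s + 1) = 0$.
Let $\chi_\sq$ be the character of $H_W$ that deforms $\chi \in \Irr(W)$.
Writing $P_{x, z}$ for the Kazhdan--Lusztig polynomials, set
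\[
K_z = \sum_{x \leq z} P_{x, z}(\sq) T_x,
\qquad
t_\chi = \sum_{\chi' \in \Irr(W)} \{\chi, \chi'\} \chi'_\sq.
\]
Here $\{\chi, \chi'\}$ is the multiplicity of $\rho_\chi$ in the almost character $R_{\chi'}$ of $\Gamma$.
It is an entry of Lusztig's Fourier matrix, and only depends on $W$ \cite[Thm.\ 4.23]{lusztig}.
By a theorem of Trinh \cite{trinh} and Brosnan--Hong--Lee \cite{bhl},
\begin{equation}\label{eq:trace}
\langle \tau_z, \chi \rangle = t_\chi(K_z).
\end{equation}

\begin{lem}\label{lem:dual}
For all $z \in W$ and $\chi \in \Irr(W)$, we have
\[
\langle \tau_z, \varepsilon\chi \rangle = \sum_{x \leq z} {(-1)^{|x|}} \sq^{|z| - |x|} P_{x, z}(\sq^{-1}) \, t_\chi(T_x).
\]
\end{lem}

\begin{proof}
Let $\dagger$ be the $\bb{Z}[\sq^{\pm 1/2}]$-algebra involution of $H_W$ with $T_x^\dagger = (-\sq)^{|x|} T_{x^{-1}}^{-1}$.
It exchanges $\chi_\sq$ and $(\varepsilon\chi)_\sq$.
Alvis--Curtis duality is an isometry that sends $\rho_\chi \mapsto \rho_{\varepsilon\chi}$ and $R_\chi \mapsto R_{\varepsilon\chi}$, so $\{\varepsilon\chi, \varepsilon\chi'\} = \{\chi, \chi'\}$.
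Therefore $t_{\varepsilon\chi}(K_z) = t_\chi(K_z^\dagger)$.
To compute $K_z^\dagger$, apply $\dagger$ to the defining identity $K_z = \sq^{|z|} \sum_x P_{x, z}(\sq^{-1}) T_{x^{-1}}^{-1}$ of \cite{kl}.
\end{proof}

\section{Examples}

\subsection{Type $A$}

For $W = S_n$, the function $\det(1 - w)$ equals $n$ on $n$-cycles and vanishes elsewhere.
So Lemma \ref{lem:elliptic} recovers the fact that $\alpha_1^z$ is the monomial trace of shape $(n)$.
This case of Theorem \ref{thm:main} is contained in \cite{mcnulty}.

\subsection{Coxeter Elements}

If $z$ is a Coxeter element, then $\tau_z$ is the graded character of the cohomology of the toric variety of Weyl chambers; see \cite{bhl}.
An element $w$ with $\det(1 - w) \neq 0$ stabilizes no nonzero cone of the fan, so $\tau_z(w) = \det(\sq - w)$.
We deduce that
\[
\alpha_1^z = 1 + \sq + \cdots + \sq^r.
\]

\subsection{Type $D_4$}

Keep $z$ a Coxeter element, and let $\psi = \Lambda^1$.
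Its class is the subregular class, which is distinguished, and $\spr_\psi = 1 + \Lambda^1$.
There are three conjugacy classes of $W$ on which $\det(1 - w)$ is nonzero:
\[
\begin{array}{l|rrr}
\text{size} &32 &12 &1\\
\hline
\det(1 - w) &4 &4 &16\\
\tr(w) &-1 &0 &-4
\end{array}
\]
By \eqref{eq:elliptic}, which holds for any distinguished class, $\alpha_\psi^z(1) = \frac{1}{192}(0 + 192 - 768) = -3$.
This failure of positivity was noted in \cite{trinh}.
It shows that Theorem \ref{thm:main} does not extend to all characters attached to distinguished classes.

\section{The Radon Transform}\label{sec:radon}

\subsection{}

In this section, we give a criterion for sums like the one in Lemma \ref{lem:dual} to be nonnegative.
From here on, $G$ denotes the split form over $\bb{F}_p$.
Fix opposed Borel subgroups $B = TU$ and $B^- = TU^-$ over $\bb{F}_p$, and rational lifts $\dot{x}$ of the elements $x \in W$.
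Let
\[
\varpi : \cl{A} = G/U \to \cl{B} = G/B
\]
be the projection.
Let $\cl{B}_x$, \emph{resp.}\ $\cl{B}^x$, be the orbit of $\dot{x}B$ under $B$, \emph{resp.}\ $B^-$.
It is an affine space of dimension $|x|$, \emph{resp.}\ $N - |x|$.
Set $\cl{A}_x = \varpi^{-1}(\cl{B}_x) \simeq \cl{B}_x \times T$.

Fix a prime $\ell \neq p$, and let $k = \bar{\bb{F}}_\ell$.
Unless stated otherwise, our complexes are constructible complexes of $k$-sheaves defined over $\bb{F}_p$, but their cohomology and $\Hom$ groups are taken over $\bar{\bb{F}}_p$.
\emph{Frobenius} means geometric Frobenius over $\bb{F}_p$.
A \emph{twist} of a complex is its tensor product with a rank-one sheaf on $\operatorname{Spec} \bb{F}_p$.
Twisting makes each Grothendieck group below into a module over the group ring $\bb{Z}[k^\times]$.
We map $\bb{Z}[\sq^{\pm 1}]$ to this ring by $\sq \mapsto [p]$, so that $\sq$ acts as the Tate twist $(-1)$.

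Let $\Delta_x$ be the extension by zero of $k[|x|]$ from $\cl{B}_x$.
Let $\Delta^x$, $\nabla^x$, $\IC^x$ be the $!$-, $\ast$-, and intermediate extensions of $k[N - |x|]$ from $\cl{B}^x$.

\begin{lem}\label{lem:ic}
For all but finitely many $\ell$, we have
\begin{equation}\label{eq:ic}
\sq^{|x|} [\nabla^x] = \sum_{z \geq x} \sq^{|z|} P_{x, z}(\sq^{-1}) [\IC^z]
\quad\text{for all $x \in W$}.
\end{equation}
\end{lem}

\begin{proof}
The Schubert stratification and its Bott--Samelson resolutions are defined over $\bb{Z}$.
So the stalks and costalks of the intersection complexes of Schubert varieties with $\bb{Z}_\ell$-coefficients are the same over $\bar{\bb{F}}_p$ as over $\bb{C}$ \cite[\S{6.1}]{bbd}.
Over $\bb{C}$, they come from finitely many finitely-generated abelian groups, so they are torsion-free for almost all $\ell$.
For such $\ell$, the complex $\IC^z$ is the reduction of its $\bb{Z}_\ell$-analogue.
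The description of the $\bb{Q}_\ell$-stalks in \cite{kl80} now gives
\[
[\IC^z] = \sum_{y \geq z} {(-1)^{|y| - |z|}} P_{w_0y, w_0z}(\sq) [\Delta^y],
\]
where $w_0$ is the longest element.
By the inversion formula \cite[Thm.\ 3.1]{kl}, we get $[\Delta^x] = \sum_z P_{x, z}(\sq) [\IC^z]$.
Finally, apply Verdier duality, which inverts $\sq$ and sends $\Delta^x \mapsto \nabla^x(N - |x|)$ and $\IC^z \mapsto \IC^z(N - |z|)$.
\end{proof}

\subsection{}

We use the same symbols for the pullbacks of these complexes to $\cl{A}$, and shift the perverse $t$-structure on $\cl{A}$ so that $\varpi^\ast$ is $t$-exact.
Let $\cl{D}$, \emph{resp.}\ $\cl{D}^-$, be the triangulated category of complexes on $\cl{A}$ generated by the twists of the $\Delta_x$, \emph{resp.}\ $\Delta^x$.
Equivalently, its objects are the complexes whose cohomology sheaves are lisse and geometrically unipotent along the preimage of each $\cl{B}_x$, \emph{resp.}\ $\cl{B}^x$.
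Since $\varpi$ is smooth with connected fibers, the composition factors of any perverse sheaf in $\cl{D}^-$ are twists of the $\IC^z$.

On either $\cl{A}$ or $\cl{B}$, the \emph{Radon transform} is the functor
\[
\Rad(\cl{K}) = \mathrm{act}_\ast(k_{U^-} \boxtimes \cl{K})[N],
\]
where $\mathrm{act}$ is the left action map for $U^-$.

\begin{lem}\label{lem:radon}
We have $\Rad(\Delta_x) \simeq \nabla^x(-|x|)$, and the functor $\Rad : \cl{D} \to \cl{D}^-$ induces isomorphisms on all groups $\Hom^i$.
\end{lem}

\begin{proof}
On $\cl{B}$, and over $\bar{\bb{F}}_p$, the functor $\Rad$ is the long intertwining functor.
It is an equivalence between the categories of complexes constructible for the two stratifications, and sends $\Delta_x \mapsto \nabla^x$.
See \cite[\S{2}]{bbm}, where the proof reduces to simple reflections and applies to any field of coefficients.
The twist is determined by total cohomology: $\Rad$ preserves it up to the shift $[N]$, while Frobenius acts on that of $\Delta_x$ by $p^{|x|}$, and on that of $\nabla^x$ by $1$.

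By smooth base change, $\Rad$ commutes with $\varpi^\ast$ and $\varpi_\ast$, compatibly with their adjunction.
This gives the first assertion on $\cl{A}$.
It suffices to check the second on pullbacks from $\cl{B}$.
There it follows from the identity $\Hom^i(\varpi^\ast\cl{F}, \varpi^\ast\cl{F}') = \Hom^i(\cl{F}, \varpi_\ast\varpi^\ast\cl{F}')$, because $\varpi_\ast\varpi^\ast$ preserves constructibility along Schubert cells.
\end{proof}

For $\cl{K} \in \cl{D}$, let $a_x(\cl{K}) \in \bb{Z}[k^\times]$ be the alternating formal sum of the eigenvalues of Frobenius on the cohomology of its stalk at $\dot{x}U$.

\begin{prop}\label{prop:positive}
Assume \eqref{eq:ic}.
Suppose that $\cl{K} \in \cl{D}$ satisfies, for all $x \in W$:
\begin{enumerate}
\item[(a)] The stalk of $\cl{K}$ at $\dot{x}U$ has no cohomology in degrees below $-|x|$.
\item[(b)] $\Hom^i(\cl{K}, \Delta_x) = 0$ for $i < 0$.
\end{enumerate}
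Then for all $z \in W$, the element
\[
\mu_z(\cl{K}) = \sq^{|z|} \sum_{x \leq z} {(-1)^{|x|}} P_{x, z}(\sq^{-1}) \, a_x(\cl{K})
\]
of $\bb{Z}[k^\times]$ has nonnegative coefficients.
\end{prop}

\begin{proof}
We claim that $\cl{P} = \Rad(\cl{K})$ is perverse.
By (a), $\cl{K}$ is an iterated extension of twists of complexes $\Delta_x[-i]$ with $i \geq 0$.
So $\cl{P}$ is an iterated extension of twists of complexes $\nabla^x[-i]$ with $i \geq 0$, and lies in nonnegative perverse degrees.

By (b) and Lemma \ref{lem:radon}, we have $\Hom^i(\cl{P}, \nabla^x) = 0$ for $i < 0$.
Suppose that the restriction of $\cl{P}$ to $\varpi^{-1}(\cl{B}^x)$ is nonzero, with top cohomology sheaf in degree $j$.
This sheaf is geometrically unipotent, so it maps onto the constant sheaf over $\bar{\bb{F}}_p$.
By adjunction, $\Hom^i(\cl{P}, \nabla^x) \neq 0$ for $i = -j - (N - |x|)$.
Thus $j \leq -(N - |x|)$, which proves the claim.

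Finally, $[\cl{K}] = \sum_x {(-1)^{|x|}} a_x(\cl{K}) [\Delta_x]$.
So Lemma \ref{lem:radon} and \eqref{eq:ic} give $[\cl{P}] = \sum_z \mu_z(\cl{K}) [\IC^z]$.
That is, the coefficients of $\mu_z(\cl{K})$ are composition multiplicities of $\cl{P}$.
\end{proof}

\section{Lang Sheaves}\label{sec:lang}

\subsection{}

In this section, we attach a complex satisfying (a) and (b) to every modular representation of $\tilde{\Gamma}$.
Let $F$ be the $q$-power Frobenius endomorphism of $G$, and let
\[
\lambda : G \to G, \qquad \lambda(g) = g^{-1}F(g).
\]
This map is defined over $\bb{F}_p$.
After we extend scalars to $\bb{F}_q$ in its source, it becomes a Galois cover with group $\tilde{\Gamma}$, where $\Gamma$ acts by left multiplication.
So any finite-dimensional representation $L$ of $\tilde{\Gamma}$ defines a lisse sheaf $\cl{L}$ on $G$ over $\bb{F}_p$.
Writing $\pi : G \to \cl{A}$ for the projection, we set
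\[
\cl{C}_L = \pi_!\cl{L}[2N](N).
\]
This definition makes sense with coefficients in $k$, in $\QL$, or in an $\ell$-adic ring of integers.

Let $B$ act on $G$ by $b \cdot g = bgF(b)^{-1}$.
This action descends along $\pi$, and lifts along $\lambda$ to the action $g \mapsto gb^{-1}$.
So $\cl{C}_L$ is $B$-equivariant.
By Lang's theorem for $T$, the orbits on $\cl{A}$ are the strata $\cl{A}_x$.
The stabilizer of $\dot{x}U$ is
\[
S_x = (U \cap \dot{x}U\dot{x}^{-1}) \rtimes T^{xF},
\quad\text{where}\quad
T^{xF} = \{t \in T \mid F(t) = \dot{x}^{-1}t\dot{x}\}.
\]
Hence each cohomology sheaf of $\cl{C}_L$ is lisse along $\cl{A}_x$, with geometric monodromy given by the action of the finite abelian group $T^{xF}$ on its stalk.
Its geometric composition factors are pulled back from Kummer sheaves on $T$.

Let $\cl{D}'$ be the category of complexes on $\cl{A}$ whose cohomology sheaves along each $\cl{A}_x$ are lisse, and geometrically, are iterated extensions of \emph{nontrivial} Kummer sheaves.

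\begin{lem}
For any representation $L$ over $k$, there is a canonical decomposition $\cl{C}_L = \cl{K}_L \oplus \cl{K}'_L$ with $\cl{K}_L \in \cl{D}$ and $\cl{K}'_L \in \cl{D}'$.
\end{lem}

\begin{proof}
Along $\cl{A}_x$, each cohomology sheaf of $\cl{C}_L$ splits into the part where $T^{xF}$ acts unipotently and a complement with no trivial composition factor.
So it is enough to show that all groups $\Hom^i$ between $\cl{D}$ and $\cl{D}'$ vanish, in both directions.
The same vanishing over $\bb{F}_p$ then follows.

Let $\cl{F}$ be the extension by zero from $\cl{A}_x$ of the pullback of a nontrivial Kummer sheaf $\cl{E}$.
Since $\cl{E}$ is multiplicative, $\cl{F}$ is an external product with $\cl{E}$ in any local trivialization of the $T$-torsor $\varpi$.
But $\HH_c^\ast(T, \cl{E}) = \HH^\ast(T, \cl{E}) = 0$, so $\varpi_!\cl{F} = \varpi_\ast\cl{F} = 0$.
Since $\cl{D}$ is generated by pullbacks along the smooth map $\varpi$, we are done by adjunction.
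\end{proof}

\subsection{}

Consider the Deligne--Lusztig variety
\[
\cl{X}_x = \{y \in \cl{B} \mid \pos(y, F(y)) = x\}.
\]
It is defined over $\bb{F}_p$, and is smooth of dimension $|x|$.
Since $q > h$, it is affine \cite[Thm.\ 9.7]{dl}.
The map $g \mapsto gB$ exhibits $\lambda^{-1}(\dot{x}U)$ as an $S_x$-torsor over $\cl{X}_x$.
Let $\tilde{\cl{X}}_x \to \cl{X}_x$ be the intermediate $T^{xF}$-torsor.
The identity component of $S_x$ is unipotent of dimension $N - |x|$, so
\begin{equation}\label{eq:torsor}
\HH_c^{i + 2N}(\lambda^{-1}(\dot{x}U))(N) \simeq \HH_c^{i + 2|x|}(\tilde{\cl{X}}_x)(|x|).
\end{equation}

\begin{prop}\label{prop:vanishing}
For any representation $L$ of $\tilde{\Gamma}$ over $k$, the complex $\cl{K}_L$ satisfies conditions \textup{(a)} and \textup{(b)} of Proposition \ref{prop:positive}.
\end{prop}

\begin{proof}
Both conditions pass to summands, so we can check them for $\cl{C}_L$.
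By Artin vanishing and Poincar\'e duality, lisse sheaves on $\cl{X}_x$ or $\tilde{\cl{X}}_x$ have no compactly-supported cohomology in degrees below $|x|$.

The stalk of $\cl{C}_L$ at $\dot{x}U$ has cohomology $\HH_c^{i + 2N}(\dot{x}U, \cl{L})(N)$ in degree $i$.
By \eqref{eq:torsor}, the Hochschild--Serre spectral sequence computes it from the groups
\[
\HH^a(\Gamma, L \otimes \HH_c^{i - a + 2|x|}(\tilde{\cl{X}}_x, k)) \quad\text{with $a \geq 0$}.
\]
These vanish when $i < -|x|$, which proves (a).

Let $k_Z$ denote the extension by zero of the constant sheaf on a locally closed subvariety $Z$.
Since $\pi$ is smooth of relative dimension $N$, adjunction gives
\[
\Hom^i(\cl{C}_L, \Delta_x) \simeq \HH^{i + |x|}(G, \cl{L}^\vee \otimes k_{B\dot{x}B}).
\]
By Hochschild--Serre again, (b) follows once we show that $\HH^j(G, \lambda^\ast k_{B\dot{x}B})$ vanishes for $j < |x|$.
Now $\lambda^\ast k_{B\dot{x}B} = f^\ast k_{\cl{X}_x}$, where $f : G \to \cl{B}$ is the projection.
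As $f$ is a Zariski-locally trivial bundle, $R^bf_\ast f^\ast k_{\cl{X}_x}$ is the extension by zero of a lisse sheaf on $\cl{X}_x$.
As $\cl{B}$ is proper, the cohomology of this extension is compactly-supported cohomology of $\cl{X}_x$.
So the vanishing follows from the Leray spectral sequence for $f$.
\end{proof}

\section{Eigenvalues of Frobenius}\label{sec:frobenius}

\subsection{}

In this section, we prove Theorem \ref{thm:criterion}.
We first work with $\QL$-coefficients.
For a graded vector space $M^\ast$ with an action of Frobenius, let $[M^\ast] \in \bb{Z}[\QL^\times]$ be the alternating formal sum of its eigenvalues.
As before, we map $\sq \mapsto [p]$.

The following lemma uses Frobenius over $\bb{F}_p$, even though the equations of $\cl{X}_x$ involve Frobenius over $\bb{F}_q$.

\begin{lem}\label{lem:count}
For all $x \in W$, the class $[\HH_c^\ast(\cl{X}_x)^{B(\bb{F}_q)}]$ belongs to $\bb{Z}[\sq]$.
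\end{lem}

\begin{proof}
Let
\[
\cl{Z}_x = \{(y, b') \in \cl{B} \times B \mid \pos(y, b'F(y)) = x\},
\]
and let $B$ act on it by $b \cdot (y, b') = (by, bb'F(b)^{-1})$.
By Lang's theorem, the action on the second coordinate is transitive.
The stabilizer of $1$ is the finite \'etale group scheme $B^F$, and the fiber over $1$ is $\cl{X}_x$.
So the stacks $[B^F \backslash \cl{X}_x]$ and $[B \backslash \cl{Z}_x]$ are isomorphic over $\bb{F}_p$.
Since $B$ is connected, the trace formula shows that the $n$th power of Frobenius acts on $\HH_c^\ast(\cl{X}_x)^{B(\bb{F}_q)}$ with alternating trace $|\cl{Z}_x(\bb{E})|/|B(\bb{E})|$, where $\bb{E} = \bb{F}_{p^n}$.

If $y \in \cl{B}_w(\bb{E})$, then $F(y) \in \cl{B}_w(\bb{E})$ as well.
So as $b'$ runs over $B(\bb{E})$, the flag $b'F(y)$ covers $\cl{B}_w(\bb{E})$ uniformly.
It follows that
\[
\frac{|\cl{Z}_x(\bb{E})|}{|B(\bb{E})|} = \sum_{w \in W} |\{y' \in \cl{B}_w(\bb{E}) \mid \pos(\dot{w}B, y') = x\}|.
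\]
Each term is a structure constant of $H_W$, evaluated at $\sq = p^n$.
As this holds for all $n \geq 1$, the lemma follows from the linear independence of the functions $n \mapsto c^n$.
\end{proof}

\begin{prop}\label{prop:eigenvalues}
For all $x \in W$ and $\chi \in \Irr(W)$, we have $t_\chi(T_x) \in \bb{Z}[\sq]$ and
\[
[(\tilde{\rho}_\chi \otimes \HH_c^\ast(\cl{X}_x))^\Gamma] = t_\chi(T_x).
\]
\end{prop}

\begin{proof}
The preimage in $G$ of the closure $\bar{\cl{X}}_z$ is $\lambda^{-1}(\overline{B\dot{z}B})$.
So the intersection complex of $\bar{\cl{X}}_z$ has geometrically constant cohomology sheaves along each $\cl{X}_x$, with the same stalks as that of the Schubert variety of $z$.
Therefore
\begin{equation}\label{eq:ih}
[(L \otimes \IH^\ast(\bar{\cl{X}}_z))^\Gamma] = \sum_{x \leq z} P_{x, z}(\sq) \, [(L \otimes \HH_c^\ast(\cl{X}_x))^\Gamma]
\end{equation}
for any representation $L$ of $\tilde{\Gamma}$ over $\QL$.

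Take $L = \QL[\cl{B}(\bb{F}_q)]$.
Then Lemma \ref{lem:count} shows that $[\IH^\ast(\bar{\cl{X}}_z)^{B(\bb{F}_q)}] \in \bb{Z}[\sq]$.
Since $\IH^i(\bar{\cl{X}}_z)$ is pure of weight $i$, no eigenvalues cancel between different degrees.
So $\IH^i(\bar{\cl{X}}_z)^{B(\bb{F}_q)}$ vanishes for odd $i$, and for even $i$, its only eigenvalue is $p^{i/2}$.
The same then holds for its summand $(\tilde{\rho}_\chi \otimes \IH^i(\bar{\cl{X}}_z))^\Gamma$.

The dimensions of these summands are given by \cite[Thm.\ 3.8]{lusztig}, which states that
\[
\sum_i {(-1)^i} \sq^{i/2} \, \IH^i(\bar{\cl{X}}_z) = \sum_{\chi' \in \Irr(W)} \chi'_\sq(K_z) R_{\chi'}
\]
as graded virtual characters of $\Gamma$.
Since the $R_{\chi'}$ are self-dual, the left-hand side of \eqref{eq:ih} for $L = \tilde{\rho}_\chi$ equals $t_\chi(K_z)$.
Now invert the unitriangular matrix $(P_{x, z})$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
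We exclude $\ell = p$, the primes for which \eqref{eq:ic} fails, and the primes modulo which $p$ has order at most $N$.
This is a finite set, independent of $m$.

For a representation $L$ over $k$, the element $a_x(\cl{K}_L)$ is determined by the class of $\cl{C}_L|_{\cl{A}_x}$ in the Grothendieck group of lisse sheaves: It records the geometrically constant composition factors.
So it is additive in $L$.

Let $L_\chi$ be the reduction of a $\tilde{\Gamma}$-stable lattice in $\tilde{\rho}_\chi$.
Since $\pi_!$ commutes with derived reduction, the class of $\cl{C}_{L_\chi}|_{\cl{A}_x}$ is the reduction of the class of $\cl{C}_{\tilde{\rho}_\chi}|_{\cl{A}_x}$.
By \eqref{eq:torsor}, the stalk of the latter complex at $\dot{x}U$ has cohomology
\[
(\tilde{\rho}_\chi \otimes \HH_c^{\ast + 2|x|}(\tilde{\cl{X}}_x))^\Gamma(|x|).
\]
Since $\rho_\chi$ is unipotent, $T^{xF}$ acts trivially on this space \cite[Thm.\ 6.2]{dl}.
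So the cohomology sheaves of $\cl{C}_{\tilde{\rho}_\chi}|_{\cl{A}_x}$ are geometrically constant, and we can replace $\tilde{\cl{X}}_x$ with $\cl{X}_x$.
By Proposition \ref{prop:eigenvalues},
\[
a_x(\cl{K}_{L_\chi}) = \sq^{-|x|} t_\chi(T_x)
\]
in $\bb{Z}[k^\times]$.
By Lemma \ref{lem:dual}, we deduce that $\mu_z(\cl{K}_{L_\chi})$ is the image of $\langle \tau_z, \varepsilon\chi \rangle$.

Now suppose that $\sum_\chi n_\chi [L_\chi] = [L]$ for an actual representation $L$.
Then the image of $\sum_\chi n_\chi \langle \tau_z, \varepsilon\chi \rangle$ in $\bb{Z}[k^\times]$ is $\mu_z(\cl{K}_L)$, which has nonnegative coefficients by Propositions \ref{prop:positive} and \ref{prop:vanishing}.
The polynomial itself has degree at most $N$, because $\cl{Y}_{z, g} \subseteq \cl{B}$.
Since $1, p, \ldots, p^N$ are distinct in $k$, its coefficients are nonnegative as well.
\end{proof}

\section{Brauer Trees}\label{sec:trees}

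\subsection{}

In this section, we prove Theorem \ref{thm:main}.
Let $\psi$ be as in Lemma \ref{lem:cases}.
Set $d = h$ in case (1) and $d = 2r - 4$ in case (2).
By \eqref{eq:trace}, the polynomials $\langle \tau_z, \chi \rangle$ only depend on $W$, so in case (2), we can take $G = \mathrm{SO}_{2r + 1}$.
We abbreviate $\rho_i = \rho_{\psi\Lambda^i}$.

Suppose that $\ell$ does not divide $|W|$, and that $q$ has order $d$ modulo $\ell$.
Then $\rho_0, \ldots, \rho_r$ belong to a block of $\Gamma$ with cyclic defect group.
They form a branch
\[
\rho_0 \;\text{---}\; \rho_1 \;\text{---}\; \cdots \;\text{---}\; \rho_r \;\text{---}\; \text{exceptional vertex}
\]
of its Brauer tree, and no other edge meets them.
In case (1), the block is the principal block, and this statement is part of the conjecture of Hiss--L\"ubeck--Malle \cite{hlm}, proved by Dudas in good characteristic \cite{dudas}; see also \cite{geck, dr}.
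In case (2), it is an instance of the theorem of Fong--Srinivasan \cite{fs}.
Indeed, $\psi\Lambda^i$ is indexed by the bipartition $((1^i), (r - i))$, and the symbols of these bipartitions are precisely those obtained from the cuspidal symbol of type $B_2$ by adding an $(r - 2)$-cohook from its longer row to its shorter row.

In other words, there are pairwise non-isomorphic simple $k\Gamma$-modules $D_0, \ldots, D_r$ such that $\rho_0$ reduces to $D_0$, and $\rho_i$ reduces to $D_{i - 1} + D_i$ for $1 \leq i \leq r$.

\begin{lem}\label{lem:extend}
Under these hypotheses, the reduction of $\sum_{j = 0}^r {(-1)^{r - j}} \tilde{\rho}_j$ is the class of an actual representation of $\tilde{\Gamma}$.
\end{lem}

\begin{proof}
Since $d \geq 2$, the order of $B(\bb{F}_q)$ is prime to $\ell$.
So taking $B(\bb{F}_q)$-invariants is exact and commutes with reduction.
The invariants of $\rho_i$ have dimension $\binom{r}{i}$, so those of $D_i$ have dimension $\binom{r - 1}{i}$, which is nonzero for $i < r$.

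Say that a representation of $\tilde{\Gamma}$ is \emph{normalized} if $\Gal(\bb{F}_q/\bb{F}_p)$ acts trivially on its $B(\bb{F}_q)$-invariants.
The Galois group preserves each $B(\bb{F}_q)$-orbit on $\cl{B}(\bb{F}_q)$.
So $\tilde{\rho}_i$ is normalized, as are the composition factors of its reduction.
Two extensions of a simple $k\Gamma$-module to $\tilde{\Gamma}$ differ by a character of the Galois group.
So for $i < r$, the module $D_i$ has at most one normalized extension.

We show by induction that the reduction of $\sum_{j \leq i} {(-1)^{i - j}} \tilde{\rho}_j$ is the class of a normalized extension $\tilde{D}_i$ of $D_i$.
The case $i = 0$ is clear.
If $1 \leq i \leq r$, then $D_{i - 1}$ is Galois-stable because it extends, so it is not Galois-conjugate to $D_i$.
By Clifford's theorem, the reduction of $\tilde{\rho}_i$ is not simple.
Its two composition factors are therefore normalized extensions of $D_{i - 1}$ and $D_i$.
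By uniqueness, the first is $\tilde{D}_{i - 1}$, and we take $\tilde{D}_i$ to be the second.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Zsigmondy's theorem, for all large $m$, there is a prime $\ell$ modulo which $p$ has order $md$.
Then $q = p^m$ has order $d$, and $\ell > md$.
Taking $m$ large enough, we can ensure that $\ell$ neither divides $|W|$ nor belongs to the finite set in Theorem \ref{thm:criterion}.
That theorem and Lemma \ref{lem:extend} show that
\[
\sum_{j = 0}^r {(-1)^{r - j}} \langle \tau_z, \varepsilon\psi\Lambda^j \rangle
= \sum_{i = 0}^r {(-1)^i} \langle \tau_z, \psi\Lambda^i \rangle
\]
has nonnegative coefficients.
We conclude by Lemma \ref{lem:cases}.
\end{proof}

\end{document}
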